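\documentclass[a4paper,11pt,abstract=true]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ll}{\mathcal{L}}

\title{A short proof of the Erdős-Pósa property of tripods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a digraph with prescribed sources and sinks, a \emph{tripod} is formed by two paths that leave distinct sources, merge, and continue together to a sink. Briański, Hatzel, Okrasa, and Pilipczuk showed that tripods have the Erdős-Pósa property. We give a short proof that relies on Menger's Theorem alone and yields a linear bound: if there are no $k$ vertex-disjoint tripods, then $8(k-1)$ vertices suffice to meet all tripods. The method also confirms their conjecture on in-arborescences with any fixed number of sources.
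\end{abstract}

\section{Introduction}\label{sec:intro}

A family of subgraphs has the \emph{Erdős-Pósa property} if the number of vertices needed to meet all its members is bounded in terms of the largest number of disjoint members. The name comes from the theorem of Erdős and Pósa~\cite{EP65} on undirected cycles. In digraphs, the property holds for cycles, by Reed, Robertson, Seymour, and Thomas~\cite{RRST96}, and for models of certain other strongly connected patterns, by Amiri, Kawarabayashi, Kreutzer, and Wollan~\cite{AKKW16}. For acyclic patterns the basic example is Menger's Theorem. Briański, Hatzel, Okrasa, and Pilipczuk~\cite{BHOP24} added the case of two merging paths, and later used it in their grid theorem for directed immersions~\cite{BHOP26}.

We keep their terminology. A \emph{migration digraph} is a digraph $D$ equipped with a set $S\subseteq V(D)$ of \emph{sources} and a set $T\subseteq V(D)$ of \emph{sinks}; the two sets may overlap. A \emph{tripod} is the union of an $s_1$-$c$-path, an $s_2$-$c$-path, and a $c$-$t$-path, where $s_1,s_2$ are distinct sources, $t$ is a sink, and any two of the three paths have only $c$ in common. Paths of length $0$ are allowed. We prove the main theorem of~\cite{BHOP24} in the following stronger form.

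\begin{theorem}\label{thm:main}
For every positive integer $k$, every migration digraph contains
\begin{itemize}
\item $k$ vertex-disjoint tripods, or
\item a set of at most $8(k-1)$ vertices that meets every tripod.
\end{itemize}
\end{theorem}

The bound is optimal up to a factor of $4$. Indeed, in the complete digraph on $2k-1$ vertices with $S=T=V(D)$, the minimal tripods are the edges. There are no $k$ disjoint ones, and $2(k-1)$ vertices are needed to meet them all.

The original proof combines the Onion Harvesting Lemma of Bożyk, Defrain, Okrasa, and Pilipczuk~\cite{BDOP22}, either Ramsey's Theorem or an iterated extraction of tripods, the Matroid Intersection Theorem~\cite{Edm70}, and an induction over partitions of $S$. Its bound is at least exponential in $k$, and we know of no other proof. We need none of these tools, but we do borrow the central intermediate object of~\cite{BHOP24}: two $S$-$T$-linkages with the same set of end-vertices and disjoint sets of start-vertices. We call such linkages \emph{twins}. Let $m$ be the largest size of twin linkages. The proof has two independent steps.
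\begin{itemize}
\item There are at least $m/2$ disjoint tripods (Lemma~\ref{lem:pack}). To find them, we shorten the paths of one linkage as far as possible, letting each path of the other linkage catch up to two of them.
\item Some $4m$ vertices meet all tripods (Lemma~\ref{lem:cover}). Maximum twins form a single linkage in an auxiliary digraph, and Menger's Theorem gives one cut across this linkage for each unused source. It suffices to delete the used sources and the first two cut vertices on each path.
\end{itemize}

Both steps have precedents. The first is the deferred acceptance procedure of Gale and Shapley~\cite{GS62} with quota two, phrased as a minimal choice. With quota one, this way of joining two linkages is well known. It underlies Pym's linkage theorem~\cite{Pym69} (see Diestel and Thomassen~\cite{DT06} for a short proof) and the rerouting arguments of Conforti, Hassin, and Ravi~\cite{CHR03}, of Chakrabarty, Chuzhoy, and Khanna~\cite[Lemma~6]{CCK09}, and of Chuzhoy and Li~\cite{CL12}. The second step is a packing-covering statement for paths between distinct terminals, of the kind proved by Gallai~\cite{Gal61} for graphs and by Kriesell~\cite{Kri05} for digraphs. We prove what we need directly. Keeping two cut vertices per path was suggested by the rounding of directed multiway cuts due to Chekuri and Madan~\cite{CM16}, which tracks the two nearest terminals of each vertex.

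The line digraph reduction in~\cite[Section~1]{BHOP24} preserves the bounding function, so the edge-disjoint variant stated there also holds with the bound $8(k-1)$. In Section~\ref{sec:ext}, which is not needed for Theorem~\ref{thm:main}, we adapt the two steps to prove the conjecture posed in~\cite[Section~5]{BHOP24}.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite, paths are directed, and \emph{disjoint} means vertex-disjoint. We write $[d]=\{1,\dots,d\}$. An \emph{$A$-$B$-path} starts in $A$ and ends in $B$, with no condition on its other vertices. A \emph{prefix} of a path is a subpath containing its start-vertex, and a \emph{suffix} is a subpath containing its end-vertex. An \emph{$A$-$B$-linkage} is a set of pairwise disjoint $A$-$B$-paths, and its \emph{size} is the number of paths. The letter $D$ always denotes a migration digraph with sources $S$ and sinks $T$.

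\begin{theorem}[Menger~\cite{Men27}]\label{thm:menger}
For any vertex sets $A,B$ in a digraph, the largest size of an $A$-$B$-linkage equals the smallest size of a vertex set that meets every $A$-$B$-path.
\end{theorem}

A set that meets every $A$-$B$-path also meets every $A$-$B$-walk, since such a walk contains an $A$-$B$-path. We recognise tripods through reachability.

\begin{observation}\label{obs:reach}
If a sink is reachable from two distinct sources within a subgraph $G$ of $D$, then $G$ contains a tripod.
\end{observation}
\begin{proof}
Take paths in $G$ from the two sources to the sink, and stop the second path at its first vertex that lies on the first path.
\end{proof}

\section{Packing tripods}\label{sec:pack}

We begin by turning twin linkages into disjoint tripods.

\begin{lemma}\label{lem:pack}
If $D$ contains twin linkages $\Pp$ and $\Qq$ of size $m$, then it contains at least $m/2$ disjoint tripods.
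\end{lemma}
\begin{proof}
Suppose a prefix $Q^\circ$ is chosen for every $Q\in\Qq$. For $P\in\Pp$, let $P^\circ$ be the shortest suffix of $P$ that meets two of the chosen prefixes, and let $P^\circ=P$ if there is no such suffix. Since the prefixes are disjoint, $P^\circ$ meets at most two of them. Put $U=\bigcup_{P\in\Pp}V(P^\circ)$, and call the choice \emph{valid} if every $Q^\circ$ ends in $U$. Taking $Q^\circ=Q$ for all $Q$ is valid, because $\Pp$ and $\Qq$ have the same end-vertices.

Fix a valid choice of minimum total length. Shortening a prefix never shortens any $P^\circ$, and so never removes a vertex from $U$. Thus, if some $Q^\circ$ visited $U$ before its end-vertex, stopping it there would give a shorter valid choice. Therefore every $Q^\circ$ meets $U$ only in its end-vertex, and in particular it meets exactly one suffix $P^\circ$.

It follows that at least $m/2$ of the suffixes meet a prefix. For each such $P^\circ$, let $G_P$ be the union of $P^\circ$ and the prefixes it meets. The subgraphs $G_P$ are pairwise disjoint. Within $G_P$, the sink at the end of $P$ is reachable from two distinct sources:
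\begin{itemize}
\item If $P^\circ$ meets two prefixes, take their start-vertices.
\item If $P^\circ$ meets only one prefix $Q^\circ$, then $P^\circ=P$. Take the start-vertices of $P$ and $Q$, which differ because $\Pp$ and $\Qq$ are twins.
\end{itemize}
By Observation~\ref{obs:reach}, each $G_P$ contains a tripod.
\end{proof}

\section{Main proof}\label{sec:main}

It remains to find a small hitting set when there are no large twins.

\begin{lemma}\label{lem:cover}
Let $m\geq 0$ be the largest size of twin linkages in $D$. Then some set of at most $4m$ vertices meets every tripod in $D$.
\end{lemma}
\begin{proof}
Let $D'$ be a disjoint copy of $D$ with all edges reversed. We write $v'$ and $X'$ for the copies of a vertex $v$ and a vertex set $X$. Form $H$ from $D\cup D'$ by adding the edge $(t,t')$ for every $t\in T$. A path from $s\in S$ to $r'\in S'$ in $H$ amounts to two paths in $D$, from $s$ and from $r$, that end in the same sink. So for disjoint $A,B\subseteq S$, the $A$-$B'$-linkages in $H$ correspond to twins of the same size that start in $A$ and in $B$, respectively. In particular, none has size larger than $m$.

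Fix disjoint sets $A,B\subseteq S$ of size $m$ with an $A$-$B'$-linkage $\Ll$ of size $m$ in $H$, and put $Z=S\setminus(A\cup B)$. For each $z\in Z$, the previous paragraph and Menger's Theorem give a set $C_z$ of at most $m$ vertices of $H$ such that
\begin{equation}\label{eq:cut}\tag{$\star$}
C_z\text{ meets every path from }S\setminus(B\cup\{z\})\text{ to }B'\cup\{z'\}.
\end{equation}
These paths include the $m$ paths of $\Ll$, so $C_z$ consists of exactly one vertex from each path of $\Ll$.

For each $L\in\Ll$, list the vertices in which $L$ meets the sets $C_z$, in their order along $L$. The list has one entry for each $z\in Z$, so a vertex may be repeated. \emph{Mark} the vertices in the first two entries (in all entries if $|Z|<2$). Define
\[
F=A\cup B\cup\{v\in V(D)\colon v\text{ or }v'\text{ is marked}\}.
\]
Then $|F|\leq 4m$.

Suppose that a tripod avoids $F$. Its sources $s\neq r$ belong to $Z$, and it gives an $s$-$r'$-path $R$ in $H$ with no marked vertex. By~\eqref{eq:cut}, $R$ meets $C_r$. Hence we may let $v$ be the first vertex of $R$ in $\bigcup_{z\in Z\setminus\{s\}}C_z$. Let $L$ be the path of $\Ll$ that contains $v$. Since $v$ is on the list of $L$ but is not marked, two entries of this list lie strictly before $v$ on $L$. At least one of them comes from a set $C_z$ with $z\neq s$.

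Now follow $R$ from $s$ to $v$, and then follow $L$ to its end in $B'$. Before $v$, this walk avoids $C_z$ by the choice of $v$. From $v$ onwards it avoids $C_z$ because the only vertex of $C_z$ on $L$ lies strictly before $v$. As $s\in S\setminus(B\cup\{z\})$, this contradicts~\eqref{eq:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the largest size of twin linkages. If there are no $k$ disjoint tripods, then $m\leq 2(k-1)$ by Lemma~\ref{lem:pack}. Lemma~\ref{lem:cover} then gives a set of at most $8(k-1)$ vertices that meets every tripod.
\end{proof}

\begin{remark}
The proof gives a polynomial-time algorithm. Start with $\Ll=\emptyset$ and try to compute the sets $C_z$, each of size $|\Ll|$. If one does not exist, Menger's Theorem gives larger twins, and we restart with them. Once all the sets exist, we obtain $F$, and we find the tripods by shortening prefixes for as long as one visits $U$ before its end-vertex.
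\end{remark}

\section{Extension to arborescences}\label{sec:ext}

A \emph{$d$-arborescence} in $D$ is a subtree that contains at least $d$ sources and whose edges are all directed towards a root in $T$. A subgraph contains a $d$-arborescence exactly when some sink is reachable within it from $d$ distinct sources. Briański, Hatzel, Okrasa, and Pilipczuk~\cite[Section~5]{BHOP24} conjectured that $d$-arborescences have the Erdős-Pósa property for every $d$. This is true, again with a bound linear in $k$.

\begin{theorem}\label{thm:arb}
For all positive integers $d$ and $k$, every migration digraph contains
\begin{itemize}
\item $k$ disjoint $d$-arborescences, or
\item a set of at most $(d+1)(d!)^2(k-1)$ vertices that meets every $d$-arborescence.
\end{itemize}
\end{theorem}

A \emph{$d$-bundle of size $m$} consists of $S$-$T$-linkages $\Pp_1,\dots,\Pp_d$ of size $m$, every two of which are twins. Given a bundle, we write $X_i$ for the set of start-vertices of $\Pp_i$ and $Y$ for the common set of end-vertices.

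\begin{lemma}\label{lem:packd}
If $D$ contains a $d$-bundle of size $m$, then it contains at least $m/(d!\,(d-1)!)$ disjoint $d$-arborescences.
\end{lemma}
\begin{proof}
A \emph{$j$-fan} is a union of $j$ paths, its \emph{legs}, that start at distinct vertices of $X_1\cup\dots\cup X_j$ and end at a common \emph{root} in $Y$. The legs may intersect arbitrarily. The paths of $\Pp_1$ are $m$ disjoint $1$-fans, and every $d$-fan contains a $d$-arborescence. So it suffices to show, for $1\leq j<d$, that $n$ disjoint $j$-fans yield at least $n/(j(j+1))$ disjoint $(j+1)$-fans.

Let $\Qq$ consist of the $n$ paths of $\Pp_{j+1}$ that end at the roots of the given fans. Given prefixes $Q^\circ$ of these paths, define $P^\circ$ for every leg $P$ as the shortest suffix of $P$ that meets $j+1$ prefixes, or as $P$ if there is none. Let $U$ be the set of vertices on these suffixes. As in Lemma~\ref{lem:pack}, the full paths of $\Qq$ end in $U$, and shortening a prefix never removes a vertex from $U$. So if we minimise the total length of the prefixes subject to all of them ending in $U$, then each meets $U$ only in its end-vertex.

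For a given fan $R$, let $R^\circ$ be the union of the suffixes $P^\circ$ of its legs. Each prefix meets exactly one $R^\circ$, and each $R^\circ$ meets at most $j(j+1)$ prefixes. Hence at least $n/(j(j+1))$ of the subgraphs $R^\circ$ meet a prefix. Adding to each of them the prefixes it meets gives pairwise disjoint subgraphs $G_R$. If the suffix of some leg of $R$ meets $j+1$ prefixes, then the root is reachable in $G_R$ from $j+1$ vertices of $X_{j+1}$. Otherwise $R^\circ=R$, and the root is reachable in $G_R$ from the start-vertices of the $j$ legs and from a vertex of $X_{j+1}$. In both cases $G_R$ contains a $(j+1)$-fan.
\end{proof}

For the hitting set we use one more classical fact. A set $W\subseteq T$ is \emph{linkable from} $X\subseteq S$ if there is an $X$-$W$-linkage of size $|W|$.

\begin{theorem}[Perfect~\cite{Per68}]\label{thm:perfect}
For $X\subseteq S$ and $T_0\subseteq T$, all inclusion-maximal subsets of $T_0$ that are linkable from $X$ have the same size.
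\end{theorem}

\begin{lemma}\label{lem:coverd}
Let $m\geq 0$ be the largest size of a $d$-bundle in $D$. Then some set of at most $d(d+1)m$ vertices meets every $d$-arborescence in $D$.
\end{lemma}
\begin{proof}
Fix a $d$-bundle of size $m$ and put $Z=S\setminus(X_1\cup\dots\cup X_d)$. For $i\in[d]$ and $z\in Z$, let
\[
T_{i,z}=Y\cup\{t\in T\setminus Y\colon Y\cup\{t\}\text{ is not linkable from }X_i\cup\{z\}\}.
\]
Then $Y$ is a maximal subset of $T_{i,z}$ linkable from $X_i\cup\{z\}$. By Theorems~\ref{thm:perfect} and~\ref{thm:menger}, some set $C_{i,z}$ of $m$ vertices meets every path from $X_i\cup\{z\}$ to $T_{i,z}$. It consists of exactly one vertex from each path of $\Pp_i$. For each $i\in[d]$ and $P\in\Pp_i$, list the vertices in which $P$ meets the sets $C_{i,z}$, in their order along $P$ and with one entry for each $z\in Z$. Mark the vertices in the last $d$ entries (in all entries if $|Z|<d$). Let $F$ consist of $X_1\cup\dots\cup X_d$ and the marked vertices, so that $|F|\leq dm+d^2m$.

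Fix a sink $t$, and put $N_i=\{z\in Z\colon t\notin T_{i,z}\}$. If $|N_i|\geq d$ for all $i$, then $t\notin Y$ and we can pick distinct $z_1,\dots,z_d$ with $z_i\in N_i$. Linking $Y\cup\{t\}$ from each set $X_i\cup\{z_i\}$ then gives a $d$-bundle of size $m+1$, which is impossible. So fix $i$ with $|N_i|<d$. It suffices to show that every source that reaches $t$ in $D-F$ belongs to $N_i$.

Suppose that $R$ is a path in $D-F$ from a source $s\notin N_i$ to $t$. Then $s\in Z$ and $t\in T_{i,s}$, so $R$ meets $C_{i,s}$. Let $v$ be the last vertex of $R$ in $\bigcup_{z\in Z\setminus N_i}C_{i,z}$, and let $P$ be the path of $\Pp_i$ that contains $v$. Since $v$ is not marked, $d$ entries of the list of $P$ lie strictly after $v$. At least one of them comes from a set $C_{i,z}$ with $z\notin N_i$. Following $P$ up to $v$ and then $R$ gives a walk from $X_i$ to $t\in T_{i,z}$ that avoids $C_{i,z}$, a contradiction.
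\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
If there are no $k$ disjoint $d$-arborescences, then by Lemma~\ref{lem:packd} every $d$-bundle has size at most $d!\,(d-1)!\,(k-1)$. Now apply Lemma~\ref{lem:coverd}.
\end{proof}

The obstacle identified in~\cite{BHOP24} is that the duality needed there fails for three matroids. It does not arise here, because Lemma~\ref{lem:coverd} needs only one suitable index $i$ for each sink.

\end{document}
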